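\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Tight Prophet Inequalities for Trading with Limited Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the trading prophet problem, a trader observes IID prices one at a time and repeatedly buys and sells a good. Her benchmark is a prophet who knows all prices in advance. With room for a single unit, she can secure half of the prophet's profit and no more. Batteries, warehouses, and buffers hold many units but fill and empty slowly. For a store of capacity $B\ge2$ that trades one unit per period, the exact guarantee has remained unknown.

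We determine the optimal long-run competitive ratio for every capacity, allowing distinct and arbitrarily correlated buying and selling prices. The ratio is the reciprocal of the value of a concave program in $B$ variables, which we solve by a scalar recursion. It equals $3/4$ for $B=2$ and behaves as $1-(c^\star+o(1))/B$ for large $B$, where $c^\star\approx0.381$ solves an explicit integral equation. The same ratios are tight when there is a single price per period, and for admission control in a finite-buffer queue. We also find the exact ratio when the trader and the prophet have different capacities. For fixed $B$, the trader needs capacity $2\ln\ln(1/\delta)/\ln(1+1/B)+O_B(1)$ to secure a $1-\delta$ fraction of the prophet's profit.
\end{abstract}

\section{Introduction}\label{sec:intro}

Prophet inequalities measure how much foresight is worth in a sequential decision problem. In the original problem, a gambler inspects independent non-negative values and may keep one of them, deciding on each before seeing the next. The \emph{competitive ratio} compares her expected reward with that of a prophet who takes the largest value. The best possible ratio is $1/2$ \citep{krengel1977}. For independent and identically distributed (IID) values, the best ratio for each horizon is given by a recursion, and its limit $\approx0.745$ is determined by an integral equation \citep{hill1982,kertz1986,correa2021}.

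We study the corresponding question for \emph{trading with storage}. In each period $t$, a trader observes a quote $(X_t,Y_t)$ with $Y_t\le X_t$. She may buy one unit at price $X_t$, sell one unit at price $Y_t$, or do nothing, and her inventory must stay between zero and a capacity $B$. The quotes are IID with a known distribution. An empty store cannot exploit an unusually high price, and a full store cannot exploit an unusually low one. The trader must therefore weigh the profit from routine trades against the value of keeping both stock and space in reserve. The prophet obeys the same constraints, but knows when the reserves will be needed.

Two special cases are of particular interest. In the \emph{single-price} case, $X_t=Y_t$, which models arbitrage with a rate-limited battery or warehouse. In the \emph{admission-control} case, each period brings either a free unit or a customer with a random value. If inventory counts the free places in a buffer, this is admission control for the uniformized $M/M/1/B$ queue, against a prophet who knows the arrivals, their values, and the service epochs.

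\citet{correa2023} introduced the single-price problem with $B=1$ and proved that its optimal IID ratio is $1/2$. \citet{aggarwal2026} introduced the version with distinct buying and selling prices and general capacity, and bounded the competitive ratio in terms of the capacity and the initial inventory. \citet{anunrojwong2026} obtained regret rates for a fixed price distribution when the capacity is proportional to the horizon. These works leave open what fraction of the prophet's profit a store of a given size can guarantee over a long horizon. To our knowledge, the answer was not known for any $B\ge2$, even with a single price.

\subsection{Our Contribution and Results}

We answer this question for every capacity. More generally, we compute the worst-case ratio $\gamma_{K,B}$ between the long-run profits of an optimal trader with capacity $K$ and a prophet with capacity $B$. We write $\gamma_B=\gamma_{B,B}$.

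\medskip
\noindent{\bf Exact ratios via concave optimization.}
Let $\varphi(x,y)=x\big(1-1/\sum_{i=0}^B(y/x)^i\big)$, the throughput of an $M/M/1/B$ queue with rates $x$ and $y$. Theorem~\ref{thm:main} shows that
\[
\frac1{\gamma_{K,B}}=\max\Big\{d_1+d_K+\sum_{j=1}^{K-1}\varphi(d_j,d_{j+1}) : d\in\RR_+^K,\ \sum_{j=1}^Kd_j=1\Big\}.
\]
The maximum can be computed by bisection on one parameter. The guarantee holds for general quotes, and it is tight already for single-price instances and for admission-control instances.

The proof writes the prophet's profit as an integral of $\varphi$ over price levels and cuts this integral at the thresholds of the optimal policy. Averaging a distribution between consecutive thresholds is the balayage technique of \citet{hill1982}. \citet{perezsalazar2024} combine such averaging with a change of variables to threshold increments, which gives a convex program for online selection over time that they solve through its first-order conditions. We use the same reduction, with thresholds indexed by inventory. It applies to trading because of an identity specific to storage: the integrated supply between two consecutive thresholds equals the integrated demand on the interval just above. The analysis is in Section~\ref{sec:exact}.

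\medskip
\noindent{\bf Large capacities and extra storage.}
Theorem~\ref{thm:limit} shows that $B(1-\gamma_B)$ converges to the unique $c^\star>0$ satisfying
\begin{equation}\label{eq:cstar}
\int_{-\infty}^{\infty}\frac{z\coth z-1}{z^2+c^\star\sinh^2z}\dd z=1 .
\end{equation}
Numerically, $c^\star\approx0.381$. Against a prophet with unlimited storage the loss is $1/(B+1)$, so that simpler benchmark overstates the value of foresight by a factor of about $2.6$. Theorem~\ref{thm:extra} shows that, for fixed $B$, the loss $1-\gamma_{K,B}$ is positive for all $K$ but decays doubly exponentially in $K$, and it identifies the rate. Both results are proved in Section~\ref{sec:limit}.

\medskip
\noindent{\bf Quantile policies and finite horizons.}
For a single price with a continuous distribution, the ratio $\gamma_{K,B}$ is attained by a policy that uses only $K$ quantiles, at levels that do not depend on the distribution. For every single-price distribution and every horizon $T$, the trader can secure a fraction $(1-2K/T)\gamma_{K,B}$ of the prophet's profit. Thus $\gamma_{K,B}$ is also the limiting ratio when the price distribution may depend on $T$. These results are in Section~\ref{sec:single}. We do not determine the exact ratio for each finite $T$.

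Table~\ref{tab:values} lists some values. Decimals in this paper are numerical approximations, and no proof depends on them.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\toprule
Trader's capacity $K$ & $1$ & $2$ & $3$ & $4$ & $K\to\infty$\\
\midrule
Prophet with capacity $K$ & $1/2$ & $3/4$ & $0.841$ & $0.885$ & $1-(c^\star+o(1))/K$\\
Prophet with capacity $1$ & $1/2$ & $4/5$ & $0.933$ & $64/65$ & $1-\exp(-\Theta(2^{K/2}))$\\
Prophet with capacity $B\to\infty$ & $1/2$ & $2/3$ & $3/4$ & $4/5$ & $1-1/(K+1)$\\
\bottomrule
\end{tabular}
\caption{Optimal long-run ratios. The single-price value for $K=B=1$ is due to \citet{correa2023}.}
\label{tab:values}
\end{table}

\subsection{Related Work}

Trading prophets have been studied with several stocks \citep{rajput2025}, with initial capital and transaction costs \citep{azar2025}, and with separate buyers and sellers \citep{chen2026}. A recent preprint treats the model of \citet{aggarwal2026} through two-sided contention resolution \citep{ocrs2026}. \citet{kessel2022} prove long-run prophet inequalities for a seller whose goods arrive at random and perish.

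The optimality of inventory-dependent thresholds is classical in admission control \citep{miller1969,lippman1975} and in commodity storage \citep{secomandi2010}. \citet{faghih2012} study rate-limited storage with independent prices and compare the optimal policy with perfect foresight in simulations. \citet{spencer2014} quantify the value of future information for the delay in a queue. Guarantees of the form $K/(K+1)$ against fluid benchmarks are familiar from closed queueing networks; see, e.g., \citet{banerjee2022}.

Quantile policies attain the optimal ratio in the IID stopping problem \citep{correa2021}. In that problem, multiplying the number of observations by $\Theta(\log\log(1/\delta))$ is necessary and sufficient for a ratio of $1-\delta$ \citep{brustle2024}. Theorem~\ref{thm:extra} is an analogue in which the added resource is storage.

\section{Preliminaries}\label{sec:prelim}

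A quote is a pair $(X,Y)\in[0,\infty]\times[0,\infty)$ with $Y\le X$, where $X=\infty$ means that nothing can be bought. Let $\calF$ be the set of quote distributions with $\EE[Y]<\infty$ and $\PP(X_1<Y_2)>0$ for two independent quotes. The last condition only excludes instances in which no profit is possible. A distribution is \emph{single-price} if $X=Y$ almost surely. It is an \emph{admission-control} distribution if $X\in\{0,\infty\}$ almost surely.

Fix integers $K,B\ge1$. Both players start empty, and unsold units are worth nothing. For $F\in\calF$, let $G_K^T(F)$ be the largest expected profit of an online policy with capacity $K$ over $T$ periods. Let $E_B^T(F)$ be the expected profit of the prophet with capacity $B$. We define
\[
G_K(F)=\lim_{T\to\infty}\frac{G_K^T(F)}T,\qquad
E_B(F)=\lim_{T\to\infty}\frac{E_B^T(F)}T,\qquad
\gamma_{K,B}=\inf_{F\in\calF}\frac{G_K(F)}{E_B(F)}.
\]
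Proposition~\ref{prop:online} and Lemma~\ref{lem:prophet} show that the limits exist and that $0<E_B(F)<\infty$.

The \emph{supply} and \emph{demand} at price level $v\ge0$ are $\lambda(v)=\PP(X\le v)$ and $\mu(v)=\PP(Y>v)$. They satisfy $\lambda+\mu\le1$. We also set
\[
L(\theta)=\EE[(\theta-X)^+]=\int_0^\theta\lambda(v)\dd v,\qquad
U(\theta)=\EE[(Y-\theta)^+]=\int_\theta^\infty\mu(v)\dd v,
\]
so $L(0)=U(\infty)=0$. A \emph{threshold vector} is a vector of reals $\theta_1\ge\dots\ge\theta_K\ge0$, extended by $\theta_0=\infty$ and $\theta_{K+1}=0$. With $j$ units in stock, its policy buys if $X<\theta_{j+1}$, sells if $Y>\theta_j$, and otherwise waits. The next proposition is the average-reward optimality equation for this problem.

\begin{proposition}\label{prop:online}
For every $F\in\calF$, there are a threshold vector $\theta$ and a number $g\ge0$ such that
\begin{equation}\label{eq:bellman}
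L(\theta_{j+1})+U(\theta_j)=g\qquad\text{for }j\in\{0,\dots,K\}.
\end{equation}
For any such pair, $G_K(F)=g$. Moreover, the policy of $\theta$ earns $Tg-\EE[h(Q_T)]$ in expectation over $T$ periods, where $Q_T$ is its final inventory and $h(j)=\theta_1+\dots+\theta_j$.
\end{proposition}

The prophet's capacity enters through the following functions, whose dependence on $B$ we suppress. For $r\ge0$, let
\[
S(r)=\sum_{i=0}^Br^i,\qquad \psi(r)=1-\frac1{S(r)},\qquad u(r)=\psi(r)-r\psi'(r),\qquad w(r)=\psi'(r),
\]
and let $\kappa=1-u-w$. Their values at $r=\infty$ are defined as limits. Finally, let $\varphi(x,y)=x\psi(y/x)$ for $x>0$ and $y\ge0$, and let $\varphi(0,y)=0$. Thus $u(r)$ and $w(r)$ are the partial derivatives of $\varphi$ at $(1,r)$.

\begin{proposition}\label{prop:phi}
The following statements hold.
\begin{enumerate}[itemsep=0pt,label=\normalfont(\roman*)]
\item\label{phi-i} We have $\kappa(r)=(B+1)r^B/S(r)^2$. This function increases on $[0,1]$, decreases on $[1,\infty]$, and satisfies $\kappa(0)=\kappa(\infty)=0$ and $\kappa(1)=1/(B+1)$.
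\item\label{phi-ii} The function $u$ is a continuous increasing bijection from $[0,\infty]$ to $[0,1]$, and $w(r)=u(1/r)$.
\item\label{phi-iii} For all $x,y\ge0$,
\[
\varphi(x,y)=\varphi(y,x)=\min_{r\in[0,\infty]}\{u(r)x+w(r)y\}.
\]
If $(x,y)\neq(0,0)$, the minimum is attained at $r=y/x$. In particular, $\varphi$ is concave and homogeneous of degree one, and $\varphi(x,y)\le\min\{x,y\}$.
\end{enumerate}
\end{proposition}

Concavity of throughput is known in greater generality \citep{meester1990}. We give direct proofs of both propositions in Appendix~\ref{app:prelim}.

\section{Exact Ratios via Concave Optimization}\label{sec:exact}

We compute $\gamma_{K,B}$ in four steps. We first find a formula for the prophet's profit. We then bound it by a concave function of $K$ variables whose sum is the trader's profit. Next we maximize this function, and finally we turn the maximizer into hard instances. The longer proofs are in Subsections~\ref{subsec:prophet} and~\ref{subsec:system}.

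\paragraph{Decomposing the Prophet's Profit by Price Level.}
A unit bought at $X$ and later sold at $Y>X$ earns the length of the set of levels $v$ with $X\le v<Y$. At one level, the prophet would like to pass as many units as possible from periods with $X_t\le v$ to periods with $Y_t>v$, and the best rate is the throughput of a finite queue. The next lemma says that the prophet achieves this rate at all levels at once.

\begin{lemma}\label{lem:prophet}
For every $F\in\calF$, the sequence $E_B^T(F)/T$ is non-decreasing in $T$, and
\[
E_B(F)=\int_0^\infty\varphi(\lambda(v),\mu(v))\dd v\in(0,\infty).
\]
\end{lemma}

\paragraph{Reducing to a Finite-Dimensional Program.}
For $d\in\RR_+^K$, let
\[
\Phi(d)=d_1+d_K+\sum_{j=1}^{K-1}\varphi(d_j,d_{j+1}),
\]
which means $\Phi(d)=2d_1$ when $K=1$. Consider the concave program
\begin{equation}
\max\Big\{\Phi(d): d\in\RR_+^K,\ \sum_{j=1}^Kd_j=1\Big\}.\tag*{$[\mathcal C]_{K,B}$}\label{prog}
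\end{equation}

\begin{lemma}\label{lem:reduction}
For every $F\in\calF$, there is $d\in\RR_+^K$ with $G_K(F)=\sum_{j=1}^Kd_j$ and $E_B(F)\le\Phi(d)$.
\end{lemma}

\begin{proof}
Take $\theta$ and $g$ from Proposition~\ref{prop:online}. The intervals $I_j=[\theta_{j+1},\theta_j)$, for $j\in\{0,\dots,K\}$, partition $[0,\infty)$. Subtracting equation $j-1$ from equation $j$ in~\eqref{eq:bellman} gives $L(\theta_j)-L(\theta_{j+1})=U(\theta_j)-U(\theta_{j-1})$. We may therefore define
\begin{equation}\label{eq:shift}
d_j=\int_{I_j}\lambda(v)\dd v=\int_{I_{j-1}}\mu(v)\dd v\qquad\text{for }j\in\{1,\dots,K\}.
\end{equation}
Equation $j=0$ in~\eqref{eq:bellman} gives $g=L(\theta_1)=\sum_jd_j$.

Since $\varphi(\lambda,\mu)\le\min\{\lambda,\mu\}$, the integral of $\varphi(\lambda,\mu)$ is at most $d_1$ on $I_0$ and at most $d_K$ on $I_K$. For $1\le j\le K-1$, Proposition~\ref{prop:phi}\ref{phi-iii} and~\eqref{eq:shift} give
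\[
\int_{I_j}\varphi(\lambda(v),\mu(v))\dd v\le\min_{r\in[0,\infty]}\{u(r)d_j+w(r)d_{j+1}\}=\varphi(d_j,d_{j+1}).
\]
Adding these bounds and applying Lemma~\ref{lem:prophet} completes the proof.
\end{proof}

\paragraph{Solving the First-Order Conditions.}
The gradient of $\Phi$ depends only on the ratios $r_j=d_{j+1}/d_j$. If $1+\eps$ denotes the multiplier of the constraint $\sum_jd_j=1$, we are led to the system
\begin{equation}
0=r_0<r_1<\dots<r_K=\infty,\qquad w(r_{j-1})+u(r_j)=1+\eps\quad\text{for }j\in\{1,\dots,K\}.
\tag*{$[\mathcal S]_{K,B}$}\label{sys}
\end{equation}
In terms of $x_j=u(r_j)$, its equations form the scalar recursion
\begin{equation}\label{eq:rec}
x_0=0,\qquad x_j=x_{j-1}+\eps+\kappa(r_{j-1}),\qquad x_K=1.
\end{equation}

\begin{lemma}\label{lem:system}
The system~\ref{sys} has a unique solution $(r,\eps)$. Write $\eps_{K,B}=\eps$. Then:
\begin{enumerate}[itemsep=0pt,label=\normalfont(\roman*)]
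\item\label{sys-i} We have $0<\eps_{K,B}\le1/K$, and $r_{K-j}=1/r_j$ for every $j$.
\item\label{sys-ii} For every $d\in\RR_+^K$, we have $\Phi(d)\le(1+\eps_{K,B})\sum_jd_j$. Equality holds if $d_{j+1}=r_jd_j$ for all $j\in\{1,\dots,K-1\}$.
\end{enumerate}
\end{lemma}

\paragraph{Recovering Hard Instances.}
The program~\ref{prog} does not require supply to increase or demand to decrease with the price. Its solution respects these requirements because the ratios $r_j$ are increasing. It can therefore be approached by actual distributions.

\begin{lemma}\label{lem:hard}
There are finitely supported single-price distributions $F_\eta\in\calF$ such that $E_B(F_\eta)/G_K(F_\eta)\to1+\eps_{K,B}$ as $\eta\downarrow0$. There are also finitely supported admission-control distributions with this property.
\end{lemma}

These lemmas give our main result.

\begin{theorem}\label{thm:main}
For all $K,B\ge1$, the optimal value of~\ref{prog} is $1+\eps_{K,B}$, and
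\[
\gamma_{K,B}=\frac1{1+\eps_{K,B}}.
\]
The infimum defining $\gamma_{K,B}$ is unchanged if it is restricted to single-price distributions or to admission-control distributions.
\end{theorem}

\begin{proof}
The value of the program is given by Lemma~\ref{lem:system}\ref{sys-ii}. Together with Lemma~\ref{lem:reduction}, the same statement gives $E_B(F)\le(1+\eps_{K,B})G_K(F)$ for all $F\in\calF$. Lemma~\ref{lem:hard} shows that the constant cannot be improved in either class.
\end{proof}

For example, if $K=2$, symmetry forces $r_1=1$. Then $\eps_{2,B}=u(1)=(1-\kappa(1))/2=B/(2B+2)$, and in particular $\gamma_2=3/4$. In general, summing~\eqref{eq:rec} gives $1=K\eps_{K,B}+\sum_{j<K}\kappa(r_j)$. Since $0\le\kappa\le1/(B+1)$, we have $\gamma_{K,B}\ge K/(K+1)$, with equality in the limit $B\to\infty$.

\subsection{Proof of Lemma~\ref{lem:prophet}}\label{subsec:prophet}

Fix the realized quotes. Let $W_t(j)$ be the largest profit that the prophet can make in periods $t,\dots,T$ starting with $j\in\{0,\dots,B\}$ units, and let $W_{T+1}=0$. For every level $v\ge0$, define a queue running backward in time by $n_{T+1}(v)=0$ and
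\[
n_t(v)=\begin{cases}
\min\{n_{t+1}(v)+1,B\}&\text{if }v<Y_t,\\
n_{t+1}(v)&\text{if }Y_t\le v<X_t,\\
\max\{n_{t+1}(v)-1,0\}&\text{if }v\ge X_t.
\end{cases}
\]
By induction, each $n_t$ is non-increasing in $v$ and vanishes for $v\ge\max_{s\le T}Y_s$. We claim that
\begin{equation}\label{eq:layers}
W_t(j)=\int_0^\infty\Big(\min\{j,n_t(v)\}+\sum_{s=t}^T\one\{X_s\le v,\ n_{s+1}(v)\ge1\}\Big)\dd v.
\end{equation}

This holds for $t=T+1$. Assume that it holds for $t+1$, and write $n=n_{t+1}$. Let $D_j$ be the length of the interval $\{v\ge0:n(v)\ge j\}$. Then $\infty=D_0\ge D_1\ge\dots\ge D_{B+1}=0$, and $W_{t+1}(j)-W_{t+1}(j-1)=D_j$ for $1\le j\le B$. Relative to waiting, buying gains $D_{j+1}-X_t$ and selling gains $Y_t-D_j$. At most one of these is positive, because $Y_t\le X_t$, and an infeasible action never has a positive gain. Hence
\begin{align*}
W_t(j)&=W_{t+1}(j)+(D_{j+1}-X_t)^++(Y_t-D_j)^+\\
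&=W_{t+1}(0)+\int_0^\infty\Big(\min\{j,n(v)\}+\one\{v\ge X_t,\ n(v)>j\}+\one\{v<Y_t,\ n(v)<j\}\Big)\dd v.
\end{align*}
For $v<Y_t$, the integrand is $\min\{j,n(v)+1\}=\min\{j,n_t(v)\}$, since $j\le B$. For $Y_t\le v<X_t$, it is again $\min\{j,n_t(v)\}$. For $v\ge X_t$, it is
\[
\min\{j+1,n(v)\}=\one\{n(v)\ge1\}+\min\{j,n_t(v)\}.
\]
This proves~\eqref{eq:layers}.

Now let $(Z_s^v)_{s\ge0}$ be the Markov chain on $\{0,\dots,B\}$ that starts at $0$, moves up with probability $\mu(v)$, and moves down with probability $\lambda(v)$, with moves out of the state space suppressed. The variable $n_{s+1}(v)$ is independent of $X_s$ and has the law of $Z^v_{T-s}$. Taking expectations in~\eqref{eq:layers} with $t=1$ and $j=0$ yields
\[
\frac{E_B^T(F)}T=\int_0^\infty\frac1T\sum_{s=0}^{T-1}\lambda(v)\,\PP(Z_s^v\ge1)\dd v.
\]
The updates of the chain preserve order, and it starts in its smallest state. Therefore $\PP(Z_s^v\ge1)$ is non-decreasing in $s$, and the integrand is non-decreasing in $T$.

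If $\lambda(v)\mu(v)>0$, the chain is irreducible, with stationary probabilities proportional to $(\mu(v)/\lambda(v))^i$. The integrand then converges to $\lambda(v)\psi(\mu(v)/\lambda(v))=\varphi(\lambda(v),\mu(v))$. If $\lambda(v)\mu(v)=0$, both the integrand and $\varphi(\lambda(v),\mu(v))$ are zero. Monotone convergence gives the formula. The integral is at most $\int\mu=\EE[Y]<\infty$, and it is positive because $\int\lambda\mu=\EE[(Y_2-X_1)^+]>0$.\qed

\begin{remark}
By~\eqref{eq:layers}, an initial stock changes the prophet's profit by at most $B\max_{t\le T}Y_t$, which has expectation $o(T)$. By the proof of Proposition~\ref{prop:online}, it changes the trader's optimal profit by $O(1)$. Theorem~\ref{thm:main} therefore holds for every initial inventory.
\end{remark}

\subsection{Proofs of Lemma~\ref{lem:system} and Lemma~\ref{lem:hard}}\label{subsec:system}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
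For $x\in[0,1]$, define
\begin{equation}\label{eq:M}
M(x)=1-w(u^{-1}(x))=x+\kappa(u^{-1}(x)),
\end{equation}
and set $M(x)=x$ for $x>1$. By Proposition~\ref{prop:phi}, the function $M$ is continuous and increasing, with $M(0)=0$ and $M(x)\ge x$. For $\eps\ge0$, let $x_0(\eps)=0$ and $x_j(\eps)=\eps+M(x_{j-1}(\eps))$. Then $x_K(\eps)$ is continuous and strictly increasing in $\eps$, with $x_K(0)=0$ and $x_K(\eps)\ge K\eps$. Hence exactly one $\eps\ge0$ satisfies $x_K(\eps)=1$, and it lies in $(0,1/K]$. For this value, $0=x_0<x_1<\dots<x_K=1$, so $r_j=u^{-1}(x_j)$ solves~\ref{sys}.

Conversely, every solution has $\eps=u(r_1)>0$ and $u(r_j)=x_j(\eps)$ for all $j$. This proves uniqueness. Since $w(r)=u(1/r)$, the sequence $(1/r_{K-j})_j$ also solves the system, so it equals $(r_j)_j$. This proves~\ref{sys-i}.

For~\ref{sys-ii}, use Proposition~\ref{prop:phi}\ref{phi-iii} and $w(r_0)=u(r_K)=1$ to get
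\[
\Phi(d)\le d_1+d_K+\sum_{j=1}^{K-1}\big(u(r_j)d_j+w(r_j)d_{j+1}\big)
=\sum_{j=1}^K\big(w(r_{j-1})+u(r_j)\big)d_j=(1+\eps)\sum_{j=1}^Kd_j.
\]
The inequality is an equality when $d_{j+1}=r_jd_j$ for $1\le j\le K-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Let $r$ solve~\ref{sys}. Put $\hat r_0=\eta$, $\hat r_K=1/\eta$, and $\hat r_j=r_j$ for $0<j<K$, with $\eta>0$ small enough that $\hat r$ is increasing. Define $d_0,\dots,d_{K+1}$ by $d_1=1$ and $d_{j+1}=\hat r_jd_j$ for $0\le j\le K$. The numbers $d_1,\dots,d_K$ do not depend on $\eta$. For $0\le j\le K$, set
\[
\lambda_j=\begin{cases}1/(1+\hat r_j)&\text{in the single-price case},\\ \eta/(1+\eta)&\text{in the admission-control case},\end{cases}
\qquad\text{and}\qquad\mu_j=\hat r_j\lambda_j.
\]
In both cases, $\lambda_j$ is non-increasing in $j$ and $\mu_j$ is increasing in $j$. Define the breakpoints $v_{K+1}=0$ and $v_j=v_{j+1}+d_j/\lambda_j$ for $j=K,\dots,0$.

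In the single-price case, let the price have distribution function $\lambda_j$ on $[v_{j+1},v_j)$ and $1$ on $[v_0,\infty)$. In the admission-control case, let $(X,Y)=(0,0)$ with probability $\eta/(1+\eta)$. Otherwise let $X=\infty$, and choose $Y$ so that the unconditional probability $\PP(Y>v)$ is $\mu_j$ on $[v_{j+1},v_j)$ and $0$ on $[v_0,\infty)$. This is possible because $\mu_K=1/(1+\eta)$. Either way, we obtain a finitely supported $F_\eta\in\calF$ with $(\lambda,\mu)=(\lambda_j,\mu_j)$ on $[v_{j+1},v_j)$ and $\mu=0$ on $[v_0,\infty)$.

On $[v_{j+1},v_j)$, supply integrates to $d_j$ and demand integrates to $d_{j+1}$. The threshold vector $\theta=(v_1,\dots,v_K)$ therefore satisfies
\[
L(\theta_{j+1})=\sum_{i=j+1}^Kd_i\qquad\text{and}\qquad U(\theta_j)=\sum_{i=1}^jd_i\qquad\text{for }0\le j\le K.
\]
So~\eqref{eq:bellman} holds, and $G_K(F_\eta)=\sum_{i=1}^Kd_i$. By Lemma~\ref{lem:prophet} and the homogeneity and symmetry of $\varphi$,
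\[
E_B(F_\eta)=\sum_{j=0}^K\varphi(d_j,d_{j+1})=(d_1+d_K)\psi(1/\eta)+\sum_{j=1}^{K-1}\varphi(d_j,d_{j+1}).
\]
As $\eta\downarrow0$, this tends to $\Phi(d_1,\dots,d_K)$, which equals $(1+\eps_{K,B})\sum_{i=1}^Kd_i$ by Lemma~\ref{lem:system}\ref{sys-ii}.
\end{proof}

The hard single-price instance has $K$ ordinary prices together with rare spikes in both directions. In the limit, the prophet captures every spike without giving up any ordinary trades.

\section{Asymptotics of the System~\ref{sys}}\label{sec:limit}

We study the recursion~\eqref{eq:rec} in two regimes. In the first, both capacities grow proportionally. In the second, only the trader's capacity grows.

\subsection{Large Capacities}

For $z\in\RR$, define
\[
k(z)=\frac{z^2}{\sinh^2z},\qquad \xi(z)=\frac12\Big(1+\coth z-\frac z{\sinh^2z}\Big),
\]
with values at $0$ and $\pm\infty$ given by continuity. We have $\xi'(z)=(z\coth z-1)/\sinh^2z>0$, so $\xi$ is an increasing bijection from $[-\infty,\infty]$ to $[0,1]$. Hence $\hat k=k\circ\xi^{-1}$ is continuous on $[0,1]$. For $c>0$, let
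\[
J(c)=\int_0^1\frac{\dd x}{c+\hat k(x)}=\int_{-\infty}^\infty\frac{z\coth z-1}{z^2+c\sinh^2z}\dd z.
\]
This is the time that a solution of $x'=c+\hat k(x)$ takes to travel from $0$ to $1$. The function $J$ is continuous and strictly decreasing, and $J(c)\le1/c$. Also, $J(c)\to\infty$ as $c\downarrow0$, because $(z\coth z-1)/z^2$ is not integrable. So for each $\sigma>0$ there is a unique $c(\sigma)>0$ with $J(c(\sigma))=\sigma$.

\begin{theorem}\label{thm:limit}
If $B\to\infty$ and $K/B\to\sigma\in(0,\infty)$, then $B(1-\gamma_{K,B})\to c(\sigma)$. In particular, $\gamma_B=1-(c^\star+o(1))/B$, where $c^\star=c(1)$ solves~\eqref{eq:cstar}.
\end{theorem}

The next lemma identifies~\eqref{eq:rec} as a discretization of the differential equation above.

\begin{lemma}\label{lem:uniform}
As $B\to\infty$, we have $\sup_{r\in[0,\infty]}\big|(B+1)\kappa(r)-\hat k(u(r))\big|\to0$.
\end{lemma}

\begin{proof}
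Let $N=B+1$ and substitute $r=e^{2z/N}$. Write $k_B(z)=N\kappa(r)$ and $\xi_B(z)=u(r)$. For fixed real $z\ne0$, we have $S(r)=r^{B/2}\sinh z/\sinh(z/N)$, so
\[
k_B(z)=\Big(\frac{N\sinh(z/N)}{\sinh z}\Big)^2\to k(z).
\]
Differentiating $\psi(r)=1-(r-1)/(r^N-1)$ gives
\[
w(r)=\frac{Nr^N(1-1/r)-(r^N-1)}{(r^N-1)^2}\to\frac{2ze^{2z}-(e^{2z}-1)}{(e^{2z}-1)^2}=1-\xi(z).
\]
Since $u=1-w-\kappa$ and $0\le\kappa\le1/N$, it follows that $\xi_B(z)\to\xi(z)$. Both limits also hold at $z=0$ and $z=\pm\infty$ by Proposition~\ref{prop:phi}.

Monotone functions that converge pointwise on a compact interval to a continuous function converge uniformly. The functions $\xi_B$ and $k_B$ are monotone on each of $[-\infty,0]$ and $[0,\infty]$, so both limits are uniform. Finally,
\[
|k_B(z)-\hat k(\xi_B(z))|\le|k_B(z)-k(z)|+|\hat k(\xi(z))-\hat k(\xi_B(z))|,
\]
and $\hat k$ is uniformly continuous.
\end{proof}

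\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $(r,\eps)$ solve~\ref{sys}, and put $x_j=u(r_j)$ and $N=B+1$. For $c>0$, define
\[
R(c)=\sum_{j=1}^K\frac{x_j-x_{j-1}}{c+N\kappa(r_{j-1})}.
\]
By~\eqref{eq:rec}, we have $R(N\eps)=K/N\to\sigma$. The points $x_j$ partition $[0,1]$ with mesh at most $1/K+1/N\to0$. For fixed $c>0$, Lemma~\ref{lem:uniform} shows that $R(c)$ differs by $o(1)$ from a Riemann sum for $J(c)$. Hence $R(c)\to J(c)$.

Take $0<c_1<c(\sigma)<c_2$. Then $R(c_1)>R(N\eps)>R(c_2)$ for all large $B$. Since $R$ is decreasing, this gives $c_1<N\eps<c_2$. Therefore $N\eps\to c(\sigma)$, and the theorem follows from $1-\gamma_{K,B}=\eps/(1+\eps)$.
\end{proof}

\subsection{Extra Storage for the Trader}

Since $\eps_{K,B}>0$, no finite capacity lets the trader match the prophet on all instances. The gap nevertheless closes very quickly.

\begin{theorem}\label{thm:extra}
Fix $B\ge1$. As $K\to\infty$,
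\[
\ln\ln\frac1{\eps_{K,B}}=\frac K2\ln\Big(1+\frac1B\Big)+O_B(1).
\]
Consequently, as $\delta\downarrow0$, the least $K$ with $\gamma_{K,B}\ge1-\delta$ is
\[
\frac{2\ln\ln(1/\delta)}{\ln(1+1/B)}+O_B(1).
\]
\end{theorem}

\begin{proof}
Let $s=B/(B+1)$. As $r\downarrow0$, we have $\kappa(r)\sim(B+1)r^B$ and
\[
u(r)=w(1/r)=\frac{S'(1/r)}{S(1/r)^2}\sim Br^{B+1}.
\]
For the function $M$ in~\eqref{eq:M}, the ratio $M(x)/x^s$ therefore has a finite positive limit as $x\downarrow0$. This ratio is continuous and positive on $(0,1]$. Hence there is $C\ge1$, depending only on $B$, such that $x^s/C\le M(x)\le Cx^s$ on $[0,1]$.

Let $(r,\eps)$ solve~\ref{sys}. Put $x_j=u(r_j)$, and put $\ell_j=\ln(1/x_j)$ for $j\ge1$, so that $\ell_1=\ln(1/\eps)$. For $1\le j<K$, we have $x_{j+1}=\eps+M(x_j)$ and $\eps=x_1\le x_j\le x_j^s$. It follows that $|\ell_{j+1}-s\ell_j|\le\ln(C+1)$. Summing a geometric series gives
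\begin{equation}\label{eq:logs}
|\ell_j-s^{j-1}\ell_1|\le A:=(B+1)\ln(C+1)\qquad\text{for }1\le j\le K.
\end{equation}

Let $x_*=e^{-A-1}$, and note that $x_*<1/4\le u(1)$. Assume $K\ge1/x_*$, so that $x_1\le x_*$. Let $m\in\{1,\dots,K-1\}$ be the last index with $x_m\le x_*$. Then $\ell_m\ge A+1>\ell_{m+1}$, and~\eqref{eq:logs} gives $s^{m-1}\ell_1\ge1$ and $s^m\ell_1\le2A+1$. Therefore
\[
\ln\ell_1=m\ln(1/s)+O_B(1).
\]
It remains to locate $m$. By Lemma~\ref{lem:system}\ref{sys-i}, we have $r_j\le1$ exactly when $j\le K/2$. Since $x_m<u(1)$, this gives $m\le K/2$. If $m<j\le K/2$, then $u^{-1}(x_*)<r_j\le1$, so
\[
x_{j+1}-x_j\ge\kappa(r_j)\ge\kappa(u^{-1}(x_*))>0.
\]
The increments sum to one, so there are $O_B(1)$ such indices. Thus $m=K/2+O_B(1)$, which proves the first statement. The second follows because $\gamma_{K,B}\ge1-\delta$ is equivalent to $\eps_{K,B}\le\delta/(1-\delta)$, and every $\eps_{K,B}$ is positive.
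\end{proof}

\section{Further Guarantees for a Single Price}\label{sec:single}

Throughout this section $X=Y$, so $\lambda$ is the distribution function of the price and $\mu=1-\lambda$. We let $(r,\eps)$ solve~\ref{sys} and write $\gamma=\gamma_{K,B}$.

\subsection{Optimal Guarantees via Quantiles}

The thresholds in Proposition~\ref{prop:online} depend on the whole distribution. We show that $K$ quantiles suffice for the optimal worst-case guarantee. Define
\[
\pi_j=\gamma\big(\eps+\kappa(r_j)\big)\quad\text{for }0\le j\le K,\qquad
q_j=\frac{\pi_j}{\pi_{j-1}+\pi_j}\quad\text{for }1\le j\le K.
\]

\begin{proposition}\label{prop:quantile}
We have $1>q_1>\dots>q_K>0$. Let $F\in\calF$ be a continuous single-price distribution, and choose $z_j$ with $\lambda(z_j)=q_j$. The policy of the threshold vector $(z_1,\dots,z_K)$ has long-run expected profit at least $\gamma E_B(F)$ per period.
\end{proposition}

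\begin{proof}
Summing~\eqref{eq:rec} shows that $\pi$ is a positive probability vector and that
\begin{equation}\label{eq:tails}
\sum_{i<m}\pi_i=\gamma u(r_m),\qquad \sum_{i>m}\pi_i=\gamma w(r_m)\qquad\text{for }0\le m\le K.
\end{equation}
Since $u'(r)=-rw'(r)$ and $w$ is strictly decreasing,
\[
\frac{\pi_{j-1}}{\pi_j}=\frac{u(r_j)-u(r_{j-1})}{w(r_{j-1})-w(r_j)}\in(r_{j-1},r_j).
\]
These ratios increase with $j$, so the $q_j$ decrease.

Under the policy, the inventory moves from $j-1$ to $j$ with probability $q_j$, and from $j$ to $j-1$ with probability $1-q_j$. This chain is irreducible and satisfies $\pi_{j-1}q_j=\pi_j(1-q_j)$, so $\pi$ is its stationary law. The long-run profit per period is
\[
\sum_{j=1}^K\Big(\pi_j\EE[X\one\{X>z_j\}]-\pi_{j-1}\EE[X\one\{X<z_j\}]\Big)
=\sum_{j=1}^K\big(\pi_jU(z_j)+\pi_{j-1}L(z_j)\big),
\]
where the terms $\pi_j(1-q_j)z_j$ and $\pi_{j-1}q_jz_j$ cancel. Set $z_0=\infty$ and $z_{K+1}=0$. Writing $L$ and $U$ as integrals and using~\eqref{eq:tails}, the last sum becomes
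\[
\gamma\sum_{m=0}^K\int_{z_{m+1}}^{z_m}\big(u(r_m)\lambda(v)+w(r_m)\mu(v)\big)\dd v.
\]
By Proposition~\ref{prop:phi}\ref{phi-iii} and Lemma~\ref{lem:prophet}, this is at least $\gamma E_B(F)$.
\end{proof}

For $K=B=2$, we get $\pi=(1/4,1/2,1/4)$ and $(q_1,q_2)=(2/3,1/3)$. The two terciles of the price distribution are thus enough to secure the optimal ratio $3/4$.

\subsection{Guarantees for Finite Horizons}

The long-run guarantee takes effect at a rate that does not depend on the price distribution.

\begin{theorem}\label{thm:finite}
For every single-price $F\in\calF$ and every $T\ge1$,
\[
G_K^T(F)\ge\Big(1-\frac{2K}T\Big)\gamma_{K,B}\,E_B^T(F).
\]
Consequently, the infimum of $G_K^T(F)/E_B^T(F)$ over single-price $F\in\calF$ converges to $\gamma_{K,B}$ as $T\to\infty$.
\end{theorem}

\begin{proof}
We may assume $T>2K$. Take $\theta$, $g$, and $h$ from Proposition~\ref{prop:online}. By~\eqref{eq:bellman}, we have $\theta_j-\EE[X]\le L(\theta_j)\le g$ for $1\le j\le K$. Hence $h(j)-j\EE[X]\le Kg$ for every inventory level $j$.

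Follow the policy of $\theta$ for $T-K$ periods, and let $Q$ be the resulting inventory. Then sell one unit per period, regardless of the price, until the store is empty. The remaining prices are independent of $Q$, so the expected profit is
\[
(T-K)g-\EE[h(Q)]+\EE[Q]\,\EE[X]\ge(T-2K)g.
\]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:prophet}, we have $g\ge\gamma E_B(F)\ge\gamma E_B^T(F)/T$. This proves the inequality. The limit superior of the infimum is at most $G_K(F)/E_B(F)$ for each fixed single-price $F$, and hence at most $\gamma$ by Lemma~\ref{lem:hard}.
\end{proof}

\appendix

\section{Proofs Deferred from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:online}]
For $a\in[0,\infty]$ and $b,c\in[0,\infty)$, let
\[
H(a,b,c)=b+L(c)-L(b)+U(b)-U(a).
\]
This function is continuous and satisfies $H(0,0,0)=0$. It is non-decreasing in each argument, because $\lambda,\mu\ge0$ and $\lambda+\mu\le1$. Hence the map $\Gamma$ given by $\Gamma_j(\theta)=H(\theta_{j-1},\theta_j,\theta_{j+1})$, for $1\le j\le K$, sends threshold vectors to threshold vectors and preserves the coordinatewise order.

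Since $\PP(X<\infty)>0$, there is $\Delta>0$ with $L(\Delta)\ge\EE[Y]$. Put $\bar\theta_j=(K+1-j)\Delta$ for $1\le j\le K$. The function $L$ is convex with $L(0)=0$, so
\[
L(\bar\theta_j)-L(\bar\theta_{j+1})\ge L(\Delta)\ge\EE[Y]\ge U(\bar\theta_j).
\]
Thus $\Gamma(\bar\theta)\le\bar\theta$. The iterates of $\Gamma$ starting from the zero vector are therefore non-decreasing and bounded by $\bar\theta$, and their limit $\theta$ is a fixed point. The fixed-point equations read $L(\theta_{j+1})+U(\theta_j)=L(\theta_j)+U(\theta_{j-1})$ for $1\le j\le K$, which is~\eqref{eq:bellman}.

Now let $(\theta,g)$ be any solution of~\eqref{eq:bellman}. Define the \emph{adjusted gain} of a period as its cash flow plus the change in $h$ evaluated at the inventory. With $j$ units in stock, the adjusted gain is $\theta_{j+1}-X$ for buying, $Y-\theta_j$ for selling, and $0$ for waiting. At most one of these is positive, since $Y\le X$ and $\theta_{j+1}\le\theta_j$. The largest feasible adjusted gain is therefore $(\theta_{j+1}-X)^++(Y-\theta_j)^+$, and the policy of $\theta$ attains it. By~\eqref{eq:bellman}, its conditional expectation given the past is $g$.

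Summing over the periods, every online policy with initial inventory $Q_0$ and final inventory $Q_T$ has expected profit at most $Tg+h(Q_0)-\EE[h(Q_T)]$. Equality holds for the policy of $\theta$. With $Q_0=0$, we obtain $Tg-h(K)\le G_K^T(F)\le Tg$, and so $G_K(F)=g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
Since $\psi'=S'/S^2$ and $(r-1)S(r)=r^{B+1}-1$,
\[
\kappa(r)=\frac{S(r)+(r-1)S'(r)}{S(r)^2}=\frac{(B+1)r^B}{S(r)^2}.
\]
For $r>0$, we have $r^{-B/2}S(r)=\sum_{i=0}^B\cosh\big((i-B/2)\ln r\big)$. This function has negative derivative on $(0,1)$ and positive derivative on $(1,\infty)$. So $\kappa'(r)$ has the sign of $1-r$, and~\ref{phi-i} follows.

Differentiating $\kappa=1-\psi+(r-1)\psi'$ gives $\kappa'=(r-1)\psi''$. Hence $\psi''(r)<0$ for all positive $r\ne1$. Thus $\psi$ is strictly concave, and $u$ is strictly increasing because $u'=-r\psi''$. The identity $S(1/r)=r^{-B}S(r)$ gives $\psi(r)=r\psi(1/r)$, and differentiating this yields $w(r)=u(1/r)$. Since $u(0)=0$ and $w(0)=1$, we get $u(\infty)=1$ and $w(\infty)=0$. This proves~\ref{phi-ii}.

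The identity $\psi(r)=r\psi(1/r)$ also shows that $\varphi$ is symmetric. By concavity, $\psi(t)\le u(r)+w(r)t$ for all finite $r,t\ge0$, with equality at $r=t$. The inequality holds for $r=\infty$ as well, because $\psi\le1$. Taking $t=y/x$ and multiplying by $x$ proves the formula in~\ref{phi-iii} when $x>0$. When $x=0$, both sides vanish and the minimum is attained at $r=\infty$. Finally, the choices $r=0$ and $r=\infty$ give $\varphi(x,y)\le\min\{x,y\}$.
\end{proof}

\end{document}
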